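\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\caC}{{\mathcal C}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caM}{{\mathcal M}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Correlation inequalities for the quantum XY model]{A short proof of correlation inequalities for the quantum XY model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Griffiths-Ginibre inequalities of the second kind for the quantum XY model with spin 1/2 and many-body interactions. With one more lemma, the argument works for every spin and every temperature. In particular, it contains the result of Benassi, Lees, and Ueltschi on the ground state with spin 1.
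\end{abstract}

\maketitle

\section{Introduction \& results}
\label{sec intro}

The inequalities of Griffiths \cite{Gri} imply that correlations in an Ising ferromagnet grow with the couplings. Ginibre derived them by duplicating the system, in a framework that allows for noncommuting observables \cite{Gin}. For the quantum XY model with spin $\frac12$, they are due to Gallavotti in the case of pair interactions \cite{Gal}. More general interactions were treated by Suzuki \cite{Suz}, by Pearce and Monroe \cite{PM}, and by Benassi, Lees, and Ueltschi \cite{BLU}. The last authors also covered the ground state with spin 1. The purpose of this note is to shorten the proof, and then to remove the restriction on the spin.

Let $\Lambda$ be a finite set, let $S \in \{\frac12, 1, \frac32, \dots\}$, and let $\caH_\Lambda = \otimes_{x\in\Lambda} \bbC^{2S+1}$. We write $S^1,S^2,S^3$ for the spin-$S$ matrices, with $[S^1,S^2] = \ii S^3$ and cyclically, and $S_x^i$ for their copies at the site $x$. With the notation $S_A^i = \prod_{x\in A} S_x^i$, the hamiltonian is
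\begin{equation}
\label{ham}
H = -\sum_{A\subset\Lambda} \bigl( J_A^1 S_A^1 + J_A^2 S_A^2 \bigr).
\end{equation}
Given $\beta>0$ and $s \in [0,1]$, the partition function is $Z = \Tr \e{-\beta H}$, and the Gibbs state and Schwinger functions are
\begin{equation}
\langle a \rangle = \frac1Z \Tr a \, \e{-\beta H}, \qquad
\langle a;b \rangle_s = \frac1Z \Tr a \, \e{-s\beta H} \, b \, \e{-(1-s)\beta H}.
\end{equation}

We begin with the main result of \cite{BLU}.

\begin{theorem}
\label{thm half}
Let $S=\frac12$, and let all couplings $J_A^1, J_A^2$ be nonnegative. For every $\beta>0$, $s\in[0,1]$, and $A,B \subset \Lambda$,
\begin{equation}
\label{ineq}
\begin{split}
&\langle S_A^1 ; S_B^1 \rangle_s - \langle S_A^1 \rangle \langle S_B^1 \rangle \geq 0, \\
&\langle S_A^1 ; S_B^2 \rangle_s - \langle S_A^1 \rangle \langle S_B^2 \rangle \leq 0.
\end{split}
\end{equation}
\end{theorem}

The proof is in Section \ref{sec half}. Its one ingredient is that two products of Pauli matrices either commute or anticommute.

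The simplest earlier proof that we know is that of \cite{BLU}, which the survey \cite{BLU2} presents in preference to the older ones. (We rely on this survey for the contents of \cite{Suz,PM}.) That proof rotates the spin axes, passes to $\caH_\Lambda \otimes \caH_\Lambda$, and tabulates four operators in the Bell basis of $\bbC^2\otimes\bbC^2$. It then expands all many-body terms into one-site operators, and counts the factors that carry a negative sign. We let the spins act on \emph{operators}, by multiplication from the left and from the right. The signs of the many-body terms can then be read off directly, so the rotation, the table, the expansion, and the counting all disappear.

The underlying idea is still Ginibre's duplication: operators on $\caH_\Lambda$ can be identified with vectors in $\caH_\Lambda \otimes \caH_\Lambda$, and Pauli matrices then become Bell vectors. Left and right multiplications appear in Miyao's general theory of quantum Griffiths inequalities \cite{Miy}, and so does the trick of antisymmetrising just one of the two observables. The absence of signs in the Bell basis has also been used in Monte Carlo simulations \cite{TD}.

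Our second result is that the value of the spin does not matter.

\begin{theorem}
\label{thm all}
Let $S$ be arbitrary, and let all couplings $J_A^1, J_A^2$ be nonnegative. The inequalities \eqref{ineq} hold for every $\beta>0$, $s\in[0,1]$, and $A,B\subset\Lambda$. They also hold in the limit $\beta\to\infty$.
\end{theorem}

The case $S=1$, $\beta\to\infty$ is the second theorem of \cite{BLU}, where it is obtained from an auxiliary model and a Perron-Frobenius analysis of its ground states. The other cases with $S>\frac12$ seem to be new. Theorem \ref{thm all} is proved in Section \ref{sec all}. The usual monotonicity in the couplings follows.

\begin{corollary}
For arbitrary $S$, nonnegative couplings, and $A,B\subset\Lambda$, the correlation $\langle S_B^1 \rangle$ is nondecreasing in $J_A^1$, and $\langle S_B^2 \rangle$ is nonincreasing in $J_A^1$.
\end{corollary}

Indeed, Duhamel's formula gives
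\begin{equation}
\frac{\partial}{\partial J_A^1} \langle S_B^j \rangle = \beta \int_0^1 \bigl[ \langle S_A^1 ; S_B^j \rangle_s - \langle S_A^1 \rangle \langle S_B^j \rangle \bigr] \dd s.
\end{equation}

\section{The case $S=\frac12$}
\label{sec half}

Let $\caM_\Lambda$ be the vector space of operators on $\caH_\Lambda$. For $a, m \in \caM_\Lambda$, we set $\ell(a) m = am$ and $r(a) m = ma$. Let $\sigma_x^i = 2S_x^i$ be the Pauli matrices, and $\sigma_A^i = \prod_{x\in A} \sigma_x^i$. Since $1, \sigma^1, \sigma^2, \sigma^1\sigma^2$ form a basis of the $2\times2$ matrices, the products $\sigma_U^1 \sigma_V^2$, with $U,V \subset \Lambda$, form a basis of $\caM_\Lambda$. Let $\caC$ be the set of linear maps on $\caM_\Lambda$ whose matrix in this basis has nonnegative entries. It is stable under sums, products, nonnegative multiples, and exponentials, and its elements have nonnegative trace.

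\begin{proof}[Proof of Theorem \ref{thm half}]
Let $m = \sigma_U^1 \sigma_V^2$. Then $\sigma_A^1 m$ and $m \sigma_A^2$ are again basis elements, and multiplying on the other side changes at most the sign:
\[
m \sigma_A^1 = (-1)^{|A\cap V|} \sigma_A^1 m, \qquad \sigma_A^2 m = (-1)^{|A\cap U|} m \sigma_A^2.
\]
Since $1 \pm (-1)^k \geq 0$, we get for all $A\subset\Lambda$
\begin{equation}
\label{key}
\ell(S_A^1) \in \caC, \qquad \ell(S_A^1) \pm r(S_A^1) \in \caC, \qquad r(S_A^2) \pm \ell(S_A^2) \in \caC.
\end{equation}
The plus signs show that $G = -\beta (\ell(H) + r(H))$ belongs to $\caC$. So does $\e{tG}$ for $t\geq0$, which is the map $m \mapsto \e{-t\beta H} m \, \e{-t\beta H}$. Take $a = S_A^1$ and $b = S_B^j$, and let
\begin{equation}
T = \ell(a) \, \e{sG} \, \bigl( \ell(b) - r(b) \bigr) \, \e{(1-s)G}.
\end{equation}
By \eqref{key}, we have $T \in \caC$ if $j=1$, and $-T \in \caC$ if $j=2$. It remains to compute the trace. With $E = \e{-s\beta H}$ and $F = \e{-(1-s)\beta H}$,
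\[
Tm = (aEbF) \, m \, (FE) - (aEF) \, m \, (FbE).
\]
The trace of a map $m \mapsto pmq$ is $(\Tr p)(\Tr q)$, as one sees on matrix units. Therefore
\begin{equation}
\Tr_{\caM_\Lambda} T = Z^2 \bigl( \langle a;b \rangle_s - \langle a \rangle \langle b \rangle \bigr).
\end{equation}
This is nonnegative if $j=1$ and nonpositive if $j=2$.
\end{proof}

\section{The case of arbitrary $S$}
\label{sec all}

From \eqref{key} onwards, the proof above uses only the stability properties of $\caC$ and the sign of the trace. It is therefore enough to find a substitute for $\caC$. This is a problem about a single site, and we solve it by taking polynomials in the four basis elements of spin $\frac12$.

\subsection{Traces on one site}

Let $W_S$ be the space of operators on $\bbC^{2S+1}$. On this space we consider $\ell^j = \ell(S^j)$ and $r^j = r(S^j)$, and
\begin{equation}
D_\pm^1 = \ell^1 \pm r^1, \qquad D_\pm^2 = r^2 \pm \ell^2.
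\end{equation}

\begin{lemma}
\label{lem word}
Every finite product $w$ of the maps $D_+^1, D_-^1, D_+^2, D_-^2$ satisfies $\Tr_{W_S} w \geq 0$.
\end{lemma}

The triples $(\ell^j)$ and $(-r^j)$ obey the spin commutation relations and commute with each other, so $W_S$ is a representation of $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. We use one textbook fact: a finite-dimensional complex representation of this Lie algebra is determined, up to isomorphism, by its weights, that is, by the joint eigenvalues of $(\ell^3,r^3)$ counted with multiplicity \cite[Sections 6.3 and 22.5]{Hum}.

\begin{proof}[Proof of Lemma \ref{lem word}]
Regard the basis $1,\sigma^1,\sigma^2,\sigma^1\sigma^2$ of $W_{1/2}$ as four commuting variables $e_0,e_1,e_2,e_3$. Let $P_k$ be the space of homogeneous polynomials of degree $k$ in these variables, so that $P_1 = W_{1/2}$, and let $P_{-1} = \{0\}$. We extend $\ell^j$ and $r^j$ from $P_1$ to all polynomials by the Leibniz rule. This preserves commutation relations, so each $P_k$ is a representation. The word $w$ acts on it as a composition of derivations. With $n=2S$, we show that
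\begin{equation}
\label{difference}
\Tr_{W_S} w = \Tr_{P_n} w - \Tr_{P_{n-2}} w \geq 0.
\end{equation}

The equality follows from $P_n \simeq W_S \oplus P_{n-2}$. This is a case of the classical Cauchy formula \cite[Exercise 6.11]{FH}, and we check it by comparing weights. In the eigenbasis of $S^3$, the matrix units of $W_S$ have weights $(p-S,q-S)$, one for each $p,q \in \{0,\dots,n\}$. For $P_n$, we take as variables the matrix units $f_{\eps\delta}$ of $W_{1/2}$, $\eps,\delta=\pm$, whose weights are $(\frac\eps2,\frac\delta2)$. A monomial $\prod f_{\eps\delta}^{n_{\eps\delta}}$ of degree $n$ has weight $(p-S,q-S)$, where
\[
p = n_{++}+n_{+-}, \qquad q = n_{++}+n_{-+}, \qquad \text{and so} \quad n_{++}-n_{--} = p+q-n.
\]
Since $f_{++}f_{--}$ has weight zero, the monomials that it divides give the weights of $P_{n-2}$. The other monomials satisfy $\min(n_{++},n_{--})=0$. There is exactly one of them for each $p,q\in\{0,\dots,n\}$, namely the one with $n_{++} = \max(p+q-n,0)$. They give the weights of $W_S$.

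For the inequality, we return to the variables $e_0,\dots,e_3$. By \eqref{key} for a single spin $\frac12$, the maps $D_\pm^i$ send each variable to a nonnegative combination of variables. By the Leibniz rule, they preserve the set of polynomials with nonnegative coefficients. Hence $w$ has nonnegative entries in the basis of monomials. Further, for a monomial $\mu$ of degree $n-2$,
\[
w(e_0^2 \mu) = e_0^2 \, w(\mu) + (\text{a polynomial with nonnegative coefficients}),
\]
where the last term collects the contributions in which some derivation acts on $e_0^2$. The diagonal entry of $w$ at $e_0^2\mu$ is thus at least its diagonal entry at $\mu$. Summing over $\mu$, and adding the remaining diagonal entries on $P_n$, we get $\Tr_{P_n} w \geq \Tr_{P_{n-2}} w$.
\end{proof}

\subsection{Proof of Theorem \ref{thm all}}

We have $\caM_\Lambda = \otimes_{x\in\Lambda} W_S$. Let $D_{x,\pm}^i$ denote $D_\pm^i$ acting on the factor $x$. We now let $\caC$ be the closure of the set of nonnegative linear combinations of products of the $D_{x,\pm}^i$, the empty product included. It is stable under sums, products, nonnegative multiples, and exponentials. The trace of a product of the $D_{x,\pm}^i$ factorises over the sites, so all elements of $\caC$ have nonnegative trace by Lemma \ref{lem word}.

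To verify \eqref{key}, we use Ginibre's expansion \cite{Gin}. We have
\[
\ell(S_A^1) = \prod_{x\in A} \tfrac12 \bigl( D_{x,+}^1 + D_{x,-}^1 \bigr), \qquad
r(S_A^1) = \prod_{x\in A} \tfrac12 \bigl( D_{x,+}^1 - D_{x,-}^1 \bigr).
\]
The first product expands with positive coefficients, and the second with the same coefficients up to signs. Thus $\ell(S_A^1)$ and $\ell(S_A^1) \pm r(S_A^1)$ belong to $\caC$. The same argument with $\ell$ and $r$ exchanged gives $r(S_A^2) \pm \ell(S_A^2) \in \caC$. So \eqref{key} holds, and the rest of the proof of Theorem \ref{thm half} applies word for word.

Finally, we may add a constant to $H$ so that its lowest eigenvalue is 0; this does not affect the correlations. As $\beta\to\infty$, the operator $\e{-t\beta H}$ then converges for each $t\geq0$, and $Z$ converges to $\dim\ker H \geq 1$. All terms in \eqref{ineq} therefore have limits, and the inequalities are preserved. \qed

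{
\renewcommand{\refname}{\small References}
}

\end{document}
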